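\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\NP}{{\sf NP}}
\newcommand{\ml}{\mathrm{ml}}
\newcommand{\cutmim}{\mathrm{cutmim}}
\newcommand{\mimw}{\mathrm{mimw}}
\newcommand{\lmimw}{\mathrm{lmimw}}
\newcommand{\simw}{\mathrm{simw}}
\newcommand{\restated}[2]{\medskip\noindent{\bfseries #1 (restated).} {\itshape #2}}

\title{The Mim-Width of Generalized Convex Graphs: A Full Dichotomy and Exact Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Mim-Width of Generalized Convex Graphs}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A support of a bipartite graph $G=(A,B,E)$ is a graph on $A$ in which the neighbourhood of every vertex of $B$ is connected, and $G$ is ${\cal H}$-convex if it has a support in the family ${\cal H}$. Bonomo-Braberman, Brettell, Munaro and Paulusma proved that the mim-width of ${\cal H}$-convex graphs is bounded and quickly computable when ${\cal H}$ consists of cycles or of trees with few leaves, and that it is unbounded for stars and for combs. We settle the question for every family: the mim-width is bounded if and only if ${\cal H}$ has bounded max leaf number, and it is then quickly computable. If $G$ has a support of max leaf number at most $\ell$, we find a branch decomposition of mim-width at most $\ell$ in $n^{O(\ell)}$ time, and one of mim-width at most $3\ell$ in $O(n^3)$ time. Our algorithms do not need a support, and we show that finding one in ${\cal H}$ can be \NP-hard. When ${\cal H}$ consists of the subdivisions of a connected graph, we determine the maximum mim-width exactly. Our method also shows that the mim-width of $H$-graphs is quickly computable without an intersection representation.
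\end{abstract}

\section{Introduction}\label{s-intro}

There are two steps in solving a problem on a graph class by means of a width parameter. We must show that each graph in the class has a decomposition of small width, and we must find such a decomposition. For mim-width, no general polynomial-time method is known for the second step, and recognizing graphs of mim-width at most $c$ is \NP-complete already for some constant~$c$~\cite{BBD25}. Decompositions are therefore usually read off from a representation of the input graph. This works only as long as the representation can be computed.

\medskip\noindent
{\bf Our Focus.}
We study the generalized convex graphs considered by Bonomo-Braberman, Brettell, Munaro and Paulusma~\cite{BBMP24}. We determine which classes of such graphs have bounded mim-width and how large the mim-width can be, and we show how to find a decomposition without a representation.

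\medskip\noindent
{\bf Mim-width.}
For a graph $G$ and a set $X\subseteq V(G)$, write $\overline X=V(G)\setminus X$. An edge \emph{crosses} the cut $(X,\overline X)$ if it has one endpoint on each side. Let $\cutmim_G(X,\overline X)$ be the largest size of an induced matching in the bipartite graph formed by the crossing edges. A \emph{branch decomposition} of $G$ is a tree of maximum degree at most~$3$ whose leaves are identified with the vertices of $G$. Deleting an edge of the tree splits the leaves into two sets, and so defines a cut of $G$. The mim-width of the decomposition is the largest value of $\cutmim_G$ on these cuts. The \emph{mim-width} $\mimw(G)$, introduced by Vatshelle~\cite{Va12}, is the minimum over all branch decompositions.

An ordering of $V(G)$ gives a \emph{linear} branch decomposition, in which every cut separates a single vertex or a prefix of the ordering from the other vertices. Allowing only these decompositions defines the \emph{linear mim-width} $\lmimw(G)$. The \emph{sim-width} $\simw(G)$~\cite{KKST17} is defined like mim-width, except that the matchings of crossing edges must be induced in $G$ itself. Thus $\simw(G)\le\mimw(G)\le\lmimw(G)$. The (linear) mim-width of a class is \emph{bounded and quickly computable} if a polynomial-time algorithm returns, for each graph in the class, a (linear) branch decomposition whose mim-width is at most a constant.

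\medskip\noindent
{\bf Convex Graphs and Generalizations.}
A \emph{support} of a bipartite graph $G=(A,B,E)$ is a graph $H$ with vertex set $A$ such that every nonempty set $N(b)$, for $b\in B$, induces a connected subgraph of $H$. For a family of graphs ${\cal H}$, we call $G$ \emph{${\cal H}$-convex} if it has a support isomorphic to a member of ${\cal H}$. Paths give the \emph{convex} graphs and cycles give the \emph{circular convex} graphs. A \emph{$(t,\Delta)$-tree} is a tree in which all degrees are at most $\Delta$ and at most $t$ degrees exceed~$2$; these trees give the \emph{$(t,\Delta)$-tree convex} graphs. Following~\cite{JKT21}, for a single graph $F$ we call $G$ \emph{$F$-convex} if some subdivision of $F$ is a support of $G$.

We use two parameters of a graph $H$. Its \emph{max leaf number} $\ml(H)$ is the largest number of leaves (vertices of degree~$1$) of a tree that is a subgraph of~$H$. We also set
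\[
\tau(H)=\sum_{v\in V(H)}\max\{d_H(v)-2,\,0\}.
\]

\medskip\noindent
{\bf Known Results.}
The mim-width of convex graphs is bounded and quickly computable by a result of Belmonte and Vatshelle~\cite{BV13}. The main theorems of~\cite{BBMP24} extend this to circular convex graphs, with the bound $2$, and to $(t,\Delta)$-tree convex graphs, with the bound $t(\Delta-2)+2$. Both algorithms begin by computing a support, which takes $O(n^{t+3})$ time in the second case. The same paper shows that sim-width is unbounded when ${\cal H}$ is the family of stars or the family of combs. Jaffke, Kwon and Telle~\cite{JKT21} proved that $F$-convex graphs have linear mim-width at most $6|E(F)|$, as a consequence of a polynomial-time construction for digraphs. We are not aware of an earlier argument for these classes that avoids using a support.

A closely related notion is that of an \emph{$F$-graph} (usually called an $H$-graph), which is an intersection graph of connected vertex sets in a subdivision of $F$. Fomin, Golovach and Raymond~\cite{FGR20} showed how to compute a linear branch decomposition of mim-width at most $\max\{1,2|E(F)|\}$ from such a representation. Recognizing $F$-graphs is, however, \NP-complete for some fixed graphs $F$~\cite{CTVZ21}. When $F$ is a tree with $\ell\ge2$ leaves, Bonomo-Braberman et al.~\cite{BBKMP25} lowered the bound for $F$-graphs to $\ell-1$.

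\medskip\noindent
{\bf Our Results.}
Our first result applies to arbitrary supports. Its algorithms receive only the graph and its bipartition; they are given neither the support nor the number~$\ell$.

\begin{theorem}\label{t-alg}
Let $\ell\ge2$ and let $G=(A,B,E)$ be an $n$-vertex bipartite graph that has a support of max leaf number at most $\ell$. From $G$ alone we can compute
\begin{enumerate}
\item[(a)] a branch decomposition of mim-width at most $\ell$, in $n^{2\ell+O(1)}$ time;
\item[(b)] a branch decomposition of mim-width at most $3\ell$, in $O(n^3)$ time;
\item[(c)] a linear branch decomposition of mim-width at most $7\ell$, in $n^{O(1)}$ time.
\end{enumerate}
\end{theorem}

\noindent
Together with a lower bound, this extends the dichotomy of~\cite{BBMP24} from $(t,\Delta)$-trees to all families of graphs. No closure property of the family is assumed.

\begin{theorem}\label{t-dich}
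For every family of graphs ${\cal H}$, the following are equivalent:
\begin{enumerate}
\item[(i)] ${\cal H}$ has bounded max leaf number;
\item[(ii)] the linear mim-width of ${\cal H}$-convex graphs is bounded and quickly computable;
\item[(iii)] ${\cal H}$-convex graphs have bounded mim-width;
\item[(iv)] ${\cal H}$-convex graphs have bounded sim-width.
\end{enumerate}
\end{theorem}

\noindent
Connected graphs of bounded max leaf number are subdivisions of graphs of bounded size (see, e.g.,~\cite{BCDGK26}), so the implication from (i) to (iii) can also be deduced from the bound $6|E(F)|$ of~\cite{JKT21}. Our third result replaces that bound by the exact value.

\begin{theorem}\label{t-exact}
Let $F$ be a connected graph that has at least one edge and is not a cycle. Over the class of $F$-convex graphs, the maximum sim-width, the maximum mim-width and the maximum linear mim-width are all equal to $\tau(F)+1$.
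\end{theorem}

\noindent
For example, if $F$ is cubic, then the value is $|V(F)|+1$, where the previous bound was $9|V(F)|$. Cycles are a true exception: they have $\tau=0$, but the bound $2$ of~\cite{BBMP24} on the mim-width is attained by the $6$-vertex cycle. For trees we obtain the following.

\begin{corollary}\label{c-tree}
For $t\ge1$ and $\Delta\ge3$, the maximum mim-width of a $(t,\Delta)$-tree convex graph is exactly $t(\Delta-2)+1$. A linear branch decomposition of at most this mim-width can be computed in $n^{O(1)}$ time, with an exponent independent of $t$ and $\Delta$.
\end{corollary}

\noindent
The approach of~\cite{BBMP24}, which first finds a support in ${\cal H}$, cannot give Theorem~\ref{t-dich} unless ${\sf P}=\NP$. Let $F_3$ be the graph consisting of three triangles that share one vertex and are otherwise disjoint. Its subdivisions have max leaf number~$6$.

\begin{theorem}\label{t-hard}
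Deciding whether a bipartite graph $G=(A,B,E)$ is $F_3$-convex is \NP-complete.
\end{theorem}

\noindent
Finally, our method carries over to intersection graphs.

\begin{theorem}\label{t-int}
Let $\ell\ge2$ and let $G$ be an $n$-vertex intersection graph of connected vertex sets of a graph of max leaf number at most $\ell$. From $G$ alone we can compute a branch decomposition of mim-width at most $5\ell$ in $O(n^3)$ time.
\end{theorem}

\medskip\noindent
{\bf Algorithmic Consequences.}
Many problems can be solved in polynomial time once a branch decomposition of bounded mim-width is available. They include the locally checkable vertex subset and vertex partitioning problems~\cite{BV13,BTV13} and variants with connectivity or acyclicity constraints~\cite{BK21}. Examples are \textsc{Dominating Set} and its connected, total and independent versions, \textsc{Induced Matching}, \textsc{Feedback Vertex Set} and \textsc{List $k$-Colouring}; see~\cite{BBMP24}. Theorems~\ref{t-alg} and~\ref{t-int} give the following.

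\begin{corollary}\label{c-alg}
Each of these problems is polynomial-time solvable on ${\cal H}$-convex graphs, for every family ${\cal H}$ of bounded max leaf number, and on $F$-graphs, for every fixed graph $F$. No support or representation is needed as part of the input.
\end{corollary}

\noindent
For general $F$, the algorithms of~\cite{CTVZ21,FGR20} for \textsc{Dominating Set} and for locally checkable problems on $F$-graphs require a representation. Some problems, such as \textsc{Feedback Vertex Set}, were already solved without one in~\cite{FGR20}, using minimal separators.

\medskip\noindent
{\bf Outline.}
Sections~\ref{s-alg}--\ref{s-int} contain the proofs of Theorems~\ref{t-alg}--\ref{t-int}, in this order. Corollary~\ref{c-tree} is proved at the end of Section~\ref{s-exact}. Section~\ref{s-final} lists some open problems.

\medskip\noindent
{\bf Preliminaries.}
Graphs are finite and simple, and $[q]=\{1,\dots,q\}$. For $U\subseteq V(H)$, we write $N_H(U)$ for the set of vertices outside $U$ with a neighbour in $U$, and $N_H[U]=U\cup N_H(U)$. Neighbourhoods without a subscript are taken in $G$. A set $U$ is \emph{connected} if it is nonempty and the induced subgraph $H[U]$ is connected. For an ordering $a_1,a_2,\dots$ of $A=V(H)$, we write
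\[
Q_i=\{a_j: j\le i\}\qquad\text{and}\qquad R_i=\{a_j:j\ge i\}.
\]
The ordering is \emph{connected} if every $Q_i$ is connected in $H$.

We use three standard facts. First, by the degree sum formula, a connected graph $K$ with at least two vertices has exactly
\begin{equation}\label{e-leaves}
\tau(K)+2\bigl(|V(K)|-|E(K)|\bigr)
\end{equation}
leaves. This number is $\tau(K)+2$ if $K$ is a tree, and at most $\tau(K)$ otherwise. Since $\tau$ does not increase on taking subgraphs and is unchanged by subdivision, every subdivision of $F$ has max leaf number at most $\tau(F)+2$. Second, for every $S\subseteq V(G)$ with $|S|\ge2$, every branch decomposition of $G$ has a cut with at least $|S|/3$ vertices of $S$ on each side. We call such a cut \emph{$S$-balanced}. Third, (linear) branch decompositions of the components of a graph can be combined without increasing the largest mim-width.

\section{The Proof of Theorem~\ref{t-alg}}\label{s-alg}

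In Lemmas~\ref{l-nbr}--\ref{l-order}, $H$ is a connected graph with $\ml(H)\le\ell$, where $\ell\ge2$. The case $m=1$ of the first lemma appears in the work of Bonnet et al.~\cite{BCDGK26}.

\begin{lemma}\label{l-nbr}
If $W\subseteq V(H)$ is nonempty and $H[W]$ has at most $m$ components, then $|N_H(W)|\le\ell+2(m-1)$.
\end{lemma}

\begin{proof}
Take a spanning tree of each component of $H[W]$, and join each vertex of $N_H(W)$ to one of its neighbours in $W$. This gives a forest with at most $m$ components in which all vertices of $N_H(W)$ are leaves. While the forest is disconnected, add a shortest path of $H$ that joins two different components. The interior of this path avoids the forest, so we again have a forest, and at most two leaves are lost. After at most $m-1$ steps we have a tree with at least $|N_H(W)|-2(m-1)$ leaves. \qed
\end{proof}

\noindent
We will mostly apply the next lemma to an induced matching $p_1b_1,\dots,p_kb_k$ of a bipartite graph with support $H$, taking $S_j=N(b_j)$.

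\begin{lemma}\label{l-private}
Let $S_1,\dots,S_k$ be connected sets of $H$, and let $P=\{p_1,\dots,p_k\}$ be such that $p_i\in S_j$ if and only if $i=j$.
\begin{enumerate}
\item[(a)] Let $U$ be a connected set disjoint from $P$, and let $W$ be the vertex set of the component of $H-P$ containing $U$. If $S_j$ meets $N_H[U]$, then $p_j\in N_H(W)$.
\item[(b)] If a nonempty set $Z\subseteq V(H)$ meets every $S_j$, then $k\le\ell+2(|Z|-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the set $U\cup S_j$ is connected and $p_j$ is its only vertex in $P$. Hence it contains a path from $U$ to $p_j$, and all vertices of this path other than $p_j$ lie in~$W$.

For (b), let $r=|Z\cap P|$. Each of the $k-r$ sets $S_j$ with $p_j\notin Z$ meets $Z\setminus P$. If $Z\subseteq P$, it follows that $k=|Z|$ and the bound holds. Otherwise, let $W$ be the union of the components of $H-P$ that meet $Z\setminus P$. By (a), applied to single vertices of $Z\setminus P$, and Lemma~\ref{l-nbr}, we have $k-r\le|N_H(W)|\le\ell+2(|Z|-r-1)$. \qed
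\end{proof}

Let $G=(A,B,E)$ be a bipartite graph. For $a\in R\subseteq A$, let $\mu(R,a)$ be the largest size of an induced matching $p_1b_1,\dots,p_kb_k$ of $G$ such that
\[
p_j\in R\quad\text{and}\quad N(b_j)\not\subseteq R\setminus\{a\}\qquad\text{for all } j\in[k].
\]
This number is defined in terms of $G$ only.

\begin{lemma}\label{l-order}
Let $G=(A,B,E)$ have support $H$, and let $a_1,a_2,\dots$ be an ordering of $A$.
\begin{enumerate}
\item[(a)] If $w\ge1$ and $\mu(R_i,a_i)\le w$ for all $i$, then from the ordering we can compute, in polynomial time, a linear branch decomposition of $G$ of mim-width at most~$w$.
\item[(b)] If the ordering is connected, then $\mu(R_i,a_i)\le\ell$ for all $i$. If moreover $a_1$ is a leaf of $H$, then $\mu(R_i,a_i)\le\ell-1$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), put the isolated vertices of $B$ first. Insert every other $b\in B$ just before its first neighbour, in any order if several vertices have the same first neighbour. Consider a cut into a prefix and a nonempty suffix, and let $a_i$ be the first vertex of $A$ in the suffix. Every crossing edge joins a vertex of $R_i$ to a vertex $b\in B$ in the prefix, and $b$ has a neighbour in $Q_i$. As $A$ and $B$ are independent sets, an induced matching of the cut is induced in $G$. So it has at most $\mu(R_i,a_i)$ edges.

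For (b), take a matching as in the definition of $\mu(R_i,a_i)$ and let $P=\{p_1,\dots,p_k\}$. We may assume that $k\ge2$. Every $N(b_j)$ meets $Q_i$. In particular, if $i=1$, then $a_1$ is adjacent to every $b_j$ and so $a_1\notin P$. Thus $U=Q_i\setminus P$ contains $a_1$ and equals $Q_i$ or $Q_{i-1}$. It follows that $U$ is connected and $Q_i\subseteq N_H[U]$. By Lemma~\ref{l-private}(a), we have $P\subseteq N_H(W)$ for a connected set $W\supseteq U$. Attach the vertices of $P$ as leaves to a spanning tree of $H[W]$. The resulting tree has at least $k$ leaves, and at least $k+1$ if $a_1$ is a leaf of $H$. \qed
\end{proof}

A connected ordering is easy to find if $H$ is known. We now describe what to do if it is not. For the rest of this section, let $G=(A,B,E)$ be connected with at least two vertices. For $R\subseteq A$, let
\[
\widehat R=R\cup\{b\in B: N(b)\subseteq R\}.
\]
A nonempty set $C\subseteq A$ is \emph{linked} if $G[\widehat C]$ is connected. The components of $G[\widehat R]$ have vertex sets $\widehat C_1,\dots,\widehat C_r$, where $C_1,\dots,C_r$ are linked sets that partition $R$. We call these sets the \emph{pieces} of $R$. A linked set $C$ is connected in every support, since two vertices of $C$ with a common neighbour $b\in\widehat C$ lie in the connected set $N(b)\subseteq C$. In particular, as $A$ is linked, every support of $G$ is connected.

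An \emph{elimination} of a linked set $C$ consists of a vertex $a\in C$ together with an elimination of each piece of $C\setminus\{a\}$. This is the recursion familiar from elimination trees and tree-depth. The pairs $(C,a)$ that occur in the recursion are its \emph{steps}, and its \emph{cost} is the largest value of $\mu(C,a)$ over all steps. An elimination of $A$ has $|A|$ steps and cost at least~$1$.

\begin{lemma}\label{l-elim}
An elimination of $A$ of cost $w$ can be turned, in $O(n^3)$ time, into a branch decomposition of $G$ of mim-width at most $w$.
\end{lemma}

\begin{proof}
For each step $(C,a)$ we build a rooted binary tree with leaf set $\widehat C$. Let $C_1,\dots,C_r$ be the pieces of $C\setminus\{a\}$, and let $b_1,\dots,b_s$ be the neighbours of $a$ in $\widehat C$. Then
\begin{equation}\label{e-list}
\widehat C_1,\ \dots,\ \widehat C_r,\ \{a\},\ \{b_1\},\ \dots,\ \{b_s\}
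\end{equation}
is a partition of $\widehat C$. Each part has a tree, obtained by recursion or consisting of one vertex. We merge these trees from left to right, each time making the roots of the current tree and the next tree the children of a new root.

In the tree obtained for $\widehat A=V(G)$, each cut has a side $X$ that is a single vertex or is the union of an initial segment of~\eqref{e-list} for some step $(C,a)$. Consider the second case. Every vertex of $X\cap B$ has all its neighbours in $X$. So every crossing edge joins a vertex of $X\cap C$ to some $b\in B\setminus X$. Moreover, $N(b)\not\subseteq C\setminus\{a\}$, as otherwise $b$ and its neighbours would lie in a single part $\widehat C_j$. Hence $\cutmim_G(X,\overline X)\le\mu(C,a)\le w$. \qed
\end{proof}

\noindent
For part (a) of the theorem we use dynamic programming over connected sets, of which there are few when the max leaf number is small. Bonnet et al.~\cite{BCDGK26} use the same counting argument in algorithms on contraction sequences.

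\restated{Theorem~\ref{t-alg}}{Let $\ell\ge2$ and let $G=(A,B,E)$ be an $n$-vertex bipartite graph that has a support of max leaf number at most $\ell$. From $G$ alone we can compute (a) a branch decomposition of mim-width at most $\ell$, in $n^{2\ell+O(1)}$ time; (b) a branch decomposition of mim-width at most $3\ell$, in $O(n^3)$ time; (c) a linear branch decomposition of mim-width at most $7\ell$, in $n^{O(1)}$ time.}

\begin{proof}
Let $H$ be a support with $\ml(H)\le\ell$; it is used only in the analysis. Each component of $G$ has an induced subgraph of $H$ as a support. So we may assume that $G$ is connected and $n\ge2$. Then $H$ is connected.

\medskip\noindent
{\it Part (a).}
We first show that $A$ has an elimination of cost at most $\ell$. Fix a connected ordering of $H$, and in each step choose the first vertex of the current set.

We claim that in every step $(C,a_i)$, the set $C$ is a piece of $R_i$. This holds for $(A,a_1)$. If it holds for $(C,a_i)$, then a piece $C'$ of $C\setminus\{a_i\}$ is a piece of $R_{i+1}$. If $a_j$ is the first vertex of $C'$, then $C'\subseteq R_j\subseteq R_{i+1}$, so $C'$ is also a piece of $R_j$. This proves the claim. Consequently, if $b\in B$ has a neighbour in $C$ and $N(b)\subseteq R_i\setminus\{a_i\}$, then $N(b)\subseteq C\setminus\{a_i\}$. Hence $\mu(C,a_i)\le\mu(R_i,a_i)\le\ell$ by Lemma~\ref{l-order}(b).

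For $w=1,2,\dots$, we now search for an elimination of $A$ of cost at most $w$. A linked set $C$ has such an elimination if and only if there is $a\in C$ such that $\mu(C,a)\le w$ and every piece of $C\setminus\{a\}$ has one. We evaluate this recursion starting from $A$, storing the answer for each set that we meet. A linked set $C$ is connected in $H$, so it is determined by one of its vertices and the set $N_H(C)$. As $|N_H(C)|\le\ell$ by Lemma~\ref{l-nbr}, there are at most $n^{\ell+1}$ linked sets.

Finally, $\mu(C,a)>w$ if and only if there is a set $P\subseteq C$ of size $w+1$ such that, for each $p\in P$, some $b\in B$ satisfies $N(b)\cap P=\{p\}$ and $N(b)\not\subseteq C\setminus\{a\}$. This can be tested in $n^{w+O(1)}$ time. The search succeeds for some $w\le\ell$, so it takes $n^{2\ell+O(1)}$ time. We then apply Lemma~\ref{l-elim}.

\medskip\noindent
{\it Part (b).}
In fact, \emph{every} elimination of $A$ has cost at most $3\ell$. Let $C$ be linked and $a\in C$. If $N(b)$ meets $C$ and is not contained in $C\setminus\{a\}$, then, being connected, it meets $Z=N_H(C)\cup\{a\}$. Lemma~\ref{l-nbr} gives $|Z|\le\ell+1$, and so Lemma~\ref{l-private}(b) gives $\mu(C,a)\le3\ell$. An elimination can be found by computing connected components at most $n$ times, which takes $O(n^3)$ time. We again apply Lemma~\ref{l-elim}.

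\medskip\noindent
{\it Part (c).}
Call a linked set $C$ \emph{convex} if some path on $C$ is a support of $G[\widehat C]$. This is the consecutive ones property, so we can test it, and find the path, in linear time~\cite{BL76}. We output an ordering $a_1,a_2,\dots$ of $A$ in rounds, starting with $R=A$ and stopping when $R$ is empty. In each round we first output an arbitrary vertex $v\in R$. We then output the convex pieces of $R\setminus\{v\}$ one after another, each in the order of its path. Finally, we replace $R$ by the union of the other pieces.

We claim that $H[R]$ has at most $\ell-1$ components at the start of each round. This is clear in the first round. In a later round, $R$ is the union of $m$ disjoint linked sets that are not convex, and we may assume that $m\ge2$. For each of these sets $C$, the graph $H[C]$ is a connected support of $G[\widehat C]$, so it is not a path. Choose a spanning tree of each $H[C]$, taking one with a vertex of degree at least~$3$ unless $H[C]$ is a cycle. Extend these $m$ trees to a single tree $K$ in $H$. If $H[C]$ is a cycle, then some $u\in C$ has a neighbour in $K$ outside $C$, and we replace $K[C]$ by a spanning path of the cycle that has $u$ in its interior. Now $K$ is a tree with at least $m$ vertices of degree at least $3$. By~\eqref{e-leaves} we get $m+2\le\ell$, which proves the claim. Lemma~\ref{l-nbr} now gives $|N_H(R)|\le3\ell-4$.

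Let $a_i$ be output in the round that starts with $R$ and $v$, and suppose that $N(b)$ meets both $R_i$ and $Q_i$. We show that $N(b)$ meets $Z=N_H(R)\cup\{v,a_i\}$. Suppose that it avoids $N_H(R)\cup\{v\}$. As it is connected and meets $R_i\subseteq R$, it is contained in $R\setminus\{v\}$, and hence in one piece of $R\setminus\{v\}$. This piece meets $Q_i$, so it is output in the current round. Thus $N(b)$ is an interval of our ordering. Since it meets both $Q_i$ and $R_i$, it contains $a_i$. As $|Z|\le3\ell-2$, Lemma~\ref{l-private}(b) gives $\mu(R_i,a_i)\le7\ell$, and Lemma~\ref{l-order}(a) completes the proof. \qed
\end{proof}

\section{The Proof of Theorem~\ref{t-dich}}\label{s-dich}

We need a lower bound that holds for each individual support. As in the construction of Wang et al.~\cite{WCLT14}, used for stars and combs in~\cite{BBMP24}, we make the inner vertices of a tree adjacent to all of $B$.

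\begin{lemma}\label{l-third}
Every graph $H$ with $\ml(H)\ge3$ is a support of a bipartite graph of sim-width at least $\ml(H)/3$.
\end{lemma}

\begin{proof}
Take a tree in $H$ with $\ml(H)$ leaves. Let $L$ be its set of leaves and $U$ its set of other vertices. Let $A=V(H)$, and for every two distinct $u,v\in L$, let $B$ contain a vertex $b_{uv}$ with neighbourhood $U\cup\{u,v\}$. Then $H$ is a support of the resulting graph $G$.

Consider an $L$-balanced cut $(X,\overline X)$ of any branch decomposition of $G$, and let $k=\lceil|L|/3\rceil$. Choose distinct $u_1,\dots,u_k\in L\cap X$ and distinct $v_1,\dots,v_k\in L\cap\overline X$. For each $i$, one of the two edges from $b_{u_iv_i}$ to $\{u_i,v_i\}$ crosses the cut. These $k$ edges form an induced matching of $G$. \qed
\end{proof}

\restated{Theorem~\ref{t-dich}}{For every family of graphs ${\cal H}$, the following are equivalent: (i) ${\cal H}$ has bounded max leaf number; (ii) the linear mim-width of ${\cal H}$-convex graphs is bounded and quickly computable; (iii) ${\cal H}$-convex graphs have bounded mim-width; (iv) ${\cal H}$-convex graphs have bounded sim-width.}

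\begin{proof}
Theorem~\ref{t-alg}(c) shows that (i) implies (ii). Since $\simw\le\mimw\le\lmimw$, (ii) implies (iii) and (iii) implies (iv). Lemma~\ref{l-third} shows that (iv) implies~(i). \qed
\end{proof}

\section{The Proof of Theorem~\ref{t-exact}}\label{s-exact}

If a connected support $H$ has a leaf, then Lemma~\ref{l-order} already gives the upper bound $\tau(H)+1$. If it has no leaf, we need to place the vertices of $B$ differently.

\begin{lemma}\label{l-upper}
If $G=(A,B,E)$ has a connected support $H$ that has at least one edge and is not a cycle, then $\lmimw(G)\le\tau(H)+1$. Given $H$, a corresponding decomposition can be computed in polynomial time.
\end{lemma}

\begin{proof}
Write $\tau=\tau(H)$. If $H$ has a leaf, take a connected ordering that starts at this leaf and apply Lemma~\ref{l-order} with $\ell=\tau+2$.

Now suppose that $H$ has no leaf. Then it has a vertex $a_1$ of degree at least~$3$, so $\tau\ge1$. Let $a_1a_2\cdots a_s$ be a path that cannot be extended at $a_s$. All neighbours of $a_s$ lie on this path, so $H[\{a_1,\dots,a_s\}]$ contains a cycle. Extend the path to a connected ordering of $H$.

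For $b\in B$, let $\kappa(b)$ be the least $c\ge2$ such that $a_c\in N(b)$ and $a_{c-1}\notin N(b)$, and let $\kappa(b)=\infty$ if there is no such $c$. Insert $b$ between $a_{\kappa(b)-1}$ and $a_{\kappa(b)}$, or after all of $A$ if $\kappa(b)=\infty$. Vertices with the same value of $\kappa$ are ordered arbitrarily.

Consider a cut into a prefix $X$ and a suffix $\overline X$, and let $M$ be an induced matching of the cut. For every $b\in B\cap\overline X$, the set $N(b)\cap X$ is an initial segment of $a_1,a_2,\dots$. These sets are nested, so at most one edge of $M$ has an endpoint in $B\cap\overline X$. Let $p_1b_1,\dots,p_kb_k$ be the edges of $M$ with $p_j\in A\cap\overline X$ and $b_j\in B\cap X$, and let $P=\{p_1,\dots,p_k\}$. It suffices to show that $k\le\tau$, and we may assume that $k\ge2$.

Let $a_i$ be the first vertex of $A$ in $\overline X$. Then $P\subseteq R_i$, and $2\le\kappa(b_j)\le i$ for all~$j$. Set $h=i$ if $a_i\notin P$, and $h=i-1$ otherwise. If $i=2$, then $a_2$ is adjacent to every $b_j$, so $a_2\notin P$. Hence $h\ge2$ in all cases. Let $W$ be the vertex set of the component of $H-P$ containing $Q_h$. Every $N(b_j)$ meets $Q_i\subseteq N_H[Q_h]$, so $P\subseteq N_H(W)$ by Lemma~\ref{l-private}(a).

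\medskip\noindent
{\it Case 1: $H[W]$ contains a cycle.}
Attach each $p_j$ to $H[W]$ by one edge of $H$. We obtain a connected subgraph of $H$ that is not a tree and has at least $k$ leaves. By~\eqref{e-leaves}, $k\le\tau$.

\medskip\noindent
{\it Case 2: $H[W]$ is a tree.}
Then $h<s$, so $i\le s$ and $a_1\cdots a_i$ is a path. Let $W'$ be the vertex set of the component of $H[W]-a_1$ containing $a_2,\dots,a_h$. We claim that every $p_j$ has a neighbour in $W'$ in the graph $H$.

Let $c=\kappa(b_j)$. If $c>h$, then $c=i$ and $a_i\in P\cap N(b_j)$. So $p_j=a_i$, which is adjacent to $a_h\in W'$. If $c\le h$, then $a_c\in W'$. Take a path from $a_c$ to $p_j$ in $H[N(b_j)]$. All its vertices other than $p_j$ lie in $W$. The path avoids $a_{c-1}$, which lies on the unique path from $a_c$ to $a_1$ in the tree $H[W]$. Hence it avoids $a_1$, and stays in $W'$ until it reaches $p_j$. This proves the claim.

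Attach $a_1$ and all vertices of $P$ as leaves to $H[W']$. This gives a tree $K$ in $H$ with at least $k+1$ leaves. The vertex $a_1$ contributes at least $1$ to $\tau(H)$ and nothing to $\tau(K)$, so $\tau(K)\le\tau-1$. By~\eqref{e-leaves}, $k+1\le\tau(K)+2\le\tau+1$. \qed
\end{proof}

\noindent
For the matching lower bound, we replace the leaves in Lemma~\ref{l-third} by long paths and choose a cut that is balanced with respect to $B$.

\begin{lemma}\label{l-lower}
For every connected graph $F$ with at least one edge, there is an $F$-convex graph of sim-width at least $\tau(F)+1$.
\end{lemma}

\begin{proof}
Let $\ell=\tau(F)+2$ and $q=20\ell(\ell+1)$. Fix a spanning tree of $F$ and subdivide every other edge twice. Deleting the middle edges of the new paths leaves a tree $K$ with $\tau(K)=\tau(F)$, which has $\ell$ leaves by~\eqref{e-leaves}. Now subdivide each edge of $K$ a further $2q$ times. The resulting subdivision $H$ of $F$ contains a connected set $U$ and paths $a_{i,1}a_{i,2}\cdots a_{i,q}$ for $i\in[\ell]$, all pairwise disjoint, such that each $a_{i,1}$ has a neighbour in $U$. Define $G=(A,B,E)$ by $A=V(H)$, $B=[q]^\ell$ and
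\[
N(x)=U\cup\{a_{i,j}: i\in[\ell],\ 1\le j\le x_i\}\qquad\text{for } x=(x_1,\dots,x_\ell)\in B.
\]
Then $H$ is a support of $G$. We call $a_{i,x_i}$ the \emph{$i$th tip} of $x$.

Take a $B$-balanced cut of any branch decomposition of $G$, and colour its two sides red and blue. Call $x\in B$ \emph{good} if, for every $i\in[\ell]$, we can strictly increase the $i$th coordinate of $x$ to obtain a vertex $x^{(i)}\in B$ such that $x^{(i)}$ has the same colour as $x$, and the $i$th tip of $x^{(i)}$ has the same colour as the $i$th tip of $x$.

\medskip\noindent
{\it Claim. There are a good red vertex $x$ and a good blue vertex $y$ that differ in only one coordinate.}

\medskip\noindent
Fix $i$ and all coordinates other than the $i$th. The $q$ corresponding vertices of $B$ fall into at most four classes, according to their colour and the colour of their $i$th tip. In each class, only the vertex with the largest $i$th coordinate fails the condition for $i$. Hence the proportion of vertices of $B$ that are not good is at most $4\ell/q$.

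Choose $u,v\in B$ independently and uniformly at random. For $0\le j\le\ell$, let $z^j=(v_1,\dots,v_j,u_{j+1},\dots,u_\ell)$. Each $z^j$ is uniformly distributed on $B$, so the probability that some $z^j$ is not good is at most $4\ell(\ell+1)/q=1/5$. As the cut is $B$-balanced, the probability that $z^0=u$ is red and $z^\ell=v$ is blue is at least $2/9>1/5$. So for some $u$ and $v$, the sequence $z^0,\dots,z^\ell$ consists of good vertices, starts with a red one and ends with a blue one. Two consecutive terms of different colours prove the claim.

\medskip
Let $I$ be the set of the $\ell-1$ coordinates in which $x$ and $y$ agree. For $i\in I$, let $b_i=x^{(i)}$ if the common $i$th tip of $x$ and $y$ is blue, and let $b_i=y^{(i)}$ if it is red. Let $p_i$ be the $i$th tip of $b_i$. Then $p_i$ and $b_i$ are adjacent and have different colours. For $j\in I\setminus\{i\}$, the $i$th coordinate of $b_j$ is $x_i$, which is smaller than the $i$th coordinate of $b_i$. So $b_j$ is not adjacent to $p_i$. Thus the edges $p_ib_i$, for $i\in I$, cross the cut and form an induced matching of $G$ of size $\ell-1=\tau(F)+1$. \qed
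\end{proof}

\restated{Theorem~\ref{t-exact}}{Let $F$ be a connected graph that has at least one edge and is not a cycle. Over the class of $F$-convex graphs, the maximum sim-width, the maximum mim-width and the maximum linear mim-width are all equal to $\tau(F)+1$.}

\begin{proof}
Every subdivision $H$ of $F$ is connected, is not a cycle and satisfies $\tau(H)=\tau(F)$. Now combine Lemmas~\ref{l-upper} and~\ref{l-lower} with $\simw\le\mimw\le\lmimw$. \qed
\end{proof}

\noindent
For Corollary~\ref{c-tree} we also need the following result.

\begin{lemma}[Habib and Stacho~\cite{HS09}]\label{l-hs}
Given a connected $n$-vertex chordal graph, we can compute in $O(n^3)$ time a representation of it as an intersection graph of subtrees of a tree with the minimum possible number of leaves.
\end{lemma}

\restated{Corollary~\ref{c-tree}}{For $t\ge1$ and $\Delta\ge3$, the maximum mim-width of a $(t,\Delta)$-tree convex graph is exactly $t(\Delta-2)+1$. A linear branch decomposition of at most this mim-width can be computed in $n^{O(1)}$ time, with an exponent independent of $t$ and $\Delta$.}

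\begin{proof}
The $(t,\Delta)$-trees are closed under subdivision, and the largest value of $\tau$ among them is $t(\Delta-2)$. So the first statement follows from Theorem~\ref{t-exact}.

For the second, let $G=(A,B,E)$ have a $(t,\Delta)$-tree $H$ as a support. We may assume that $G$ is connected and $|A|\ge2$. Form $G^+$ from $G$ by joining any two vertices of $B$ that have a common neighbour. Then $G^+$ is the intersection graph of the subtrees of $H$ induced by the sets $\{a\}$ and $N(b)$, so it is chordal. By the Helly property of subtrees, its maximal cliques are the sets $N[a]$ for $a\in A$.

Apply Lemma~\ref{l-hs} to $G^+$. In the resulting tree, repeatedly contract an edge $uv$ such that every subtree containing $u$ also contains $v$. This does not increase the number of leaves, and it ends with a clique tree, whose nodes correspond bijectively to the maximal cliques of $G^+$. Identifying $N[a]$ with $a$, we obtain a tree support of $G$ with at most as many leaves as $H$. By~\eqref{e-leaves}, its value of $\tau$ is at most $t(\Delta-2)$, and we apply Lemma~\ref{l-upper}. \qed
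\end{proof}

\section{The Proof of Theorem~\ref{t-hard}}\label{s-hard}

A subdivision of $F_3$ has one vertex of degree $6$, which we call its \emph{centre}. Deleting the centre leaves three paths. As in the hardness proof for $F$-graphs in~\cite{CTVZ21}, we use sets that cover nearly all of the subdivision.

\restated{Theorem~\ref{t-hard}}{Deciding whether a bipartite graph $G=(A,B,E)$ is $F_3$-convex is \NP-complete.}

\begin{proof}
A support can be checked in polynomial time, so the problem is in \NP. We reduce from \textsc{$3$-Colouring}. Given a graph $J$, let $A$ consist of the seven vertices of $F_3$ and five copies of each vertex of $J$. For each edge $uv$ of $J$, each copy $u'$ of $u$ and each copy $v'$ of $v$, let $B$ contain a vertex with neighbourhood $A\setminus\{u',v'\}$.

Suppose that $J$ has a $3$-colouring. For each $c\in[3]$, subdivide one edge of the $c$th triangle of $F_3$, using the copies of the vertices of colour $c$ as the new vertices. Deleting two vertices other than the centre, from two different cycles, leaves this graph connected. Hence it is a support of $G$.

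Conversely, let a subdivision $H$ of $F_3$ be a support of $G$, and let $P_1,P_2,P_3$ be the paths obtained by deleting its centre. Each $u\in V(J)$ has at least four copies other than the centre, so two of them lie on the same path $P_{c(u)}$. Suppose that $c(u)=c(v)$ for an edge $uv$ of $J$. As a path contains no $4$-cycle, $P_{c(u)}$ contains a copy $u'$ of $u$ and a copy $v'$ of $v$ that are not consecutive. In $H-\{u',v'\}$, the vertices between them are separated from the centre. This contradicts the fact that $H$ is a support. So $c$ is a $3$-colouring of $J$. \qed
\end{proof}

\section{The Proof of Theorem~\ref{t-int}}\label{s-int}

We adapt the proof of Theorem~\ref{t-alg}(b). The vertices of the host graph are no longer vertices of $G$, so in each step we remove the closed neighbourhood of a vertex of minimum degree.

\restated{Theorem~\ref{t-int}}{Let $\ell\ge2$ and let $G$ be an $n$-vertex intersection graph of connected vertex sets of a graph of max leaf number at most $\ell$. From $G$ alone we can compute a branch decomposition of mim-width at most $5\ell$ in $O(n^3)$ time.}

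\begin{proof}
Let $G$ be the intersection graph of the connected sets $S_u$, for $u\in V(G)$, of a graph $H$ with $\ml(H)\le\ell$. We may assume that $G$ and $H$ are connected. Call a connected set $C$ of $G$ \emph{closed} if every vertex of $N(C)$ has a neighbour outside $N[C]$. The set $V(G)$ is closed.

Given a closed set $C$, choose $v\in C$ whose degree in $G$ is minimum. Let $C_1,\dots,C_r$ be the vertex sets of the components of $G[C\setminus N[v]]$, and let $C\cap N[v]=\{u_1,\dots,u_s\}$. Each $C_j$ is closed. Indeed, a vertex of $N(C_j)$ either lies in $N(C)$, and has a neighbour outside $N[C]\supseteq N[C_j]$, or is adjacent to $v\notin N[C_j]$. We recursively build trees for $C_1,\dots,C_r$, and merge the trees for
\[
C_1,\ \dots,\ C_r,\ \{u_1\},\ \dots,\ \{u_s\}
\]
from left to right, as in Lemma~\ref{l-elim}. Starting from $V(G)$, there are at most $n$ recursive calls, each taking $O(n^2)$ time.

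It remains to consider a cut $(X,\overline X)$, where $X$ is the union of an initial segment of such a list. Let $x_1y_1,\dots,x_ky_k$ be an induced matching of the cut, with $x_j\in X$ for all $j$, and choose $p_j\in S_{x_j}\cap S_{y_j}$. Then $p_i\in S_{y_j}$ if and only if $i=j$. By the order of the list, each $y_j$ lies in $N(C)$ or in $C\cap N[v]$. Let $U=\bigcup_{u\in C}S_u$, which is connected in $H$.

If $y_j\in N(C)$, then $S_{y_j}$ meets $U$. It is not contained in $U$, because $C$ is closed. So it meets $N_H(U)$. If $y_j\in C\cap N[v]$ and $S_{y_j}\not\subseteq S_v$, then $S_{y_j}$ meets $N_H(S_v)$. In the remaining case, $y_j\in C$ and $S_{y_j}\subseteq S_v$. Then $N[y_j]\subseteq N[v]$, and equality holds by the choice of $v$. As the vertices $y_j$ have distinct closed neighbourhoods, this case occurs for at most one $j$.

Hence, by adding one vertex to $N_H(U)\cup N_H(S_v)$, we obtain a set $Z$ that meets every $S_{y_j}$. Lemma~\ref{l-nbr} gives $|Z|\le2\ell+1$, and Lemma~\ref{l-private}(b) gives $k\le5\ell$. \qed
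\end{proof}

\section{Final Remarks}\label{s-final}

We have shown that the max leaf number of ${\cal H}$ governs the mim-width of ${\cal H}$-convex graphs. If its largest value on ${\cal H}$ is $\ell\ge3$, then by Theorem~\ref{t-alg}(a) and Lemma~\ref{l-third} the maximum mim-width lies between $\ell/3$ and $\ell$. For the subdivisions of a connected graph we found the exact value. The bound $t(\Delta-2)+2$ of~\cite{BBMP24} was proved there for thinness, which is at least the linear mim-width. By Corollary~\ref{c-tree}, that bound on thinness is within $1$ of the optimum.

Two algorithmic gaps remain. Can the mim-width $\ell$ of Theorem~\ref{t-alg}(a) be achieved in polynomial time with an exponent independent of $\ell$? If $F$ has no leaf and is not a cycle, then Theorem~\ref{t-alg}(a) gives mim-width at most $\tau(F)+2$ for $F$-convex graphs, whereas Lemma~\ref{l-upper} uses a support to reach $\tau(F)+1$. Can the latter value be reached without one?

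Lastly, Theorem~\ref{t-dich} classifies widths, and unbounded mim-width does not by itself imply that a problem is hard. It would be interesting to know for which families ${\cal H}$ of unbounded max leaf number the problems of Corollary~\ref{c-alg} are \NP-complete on ${\cal H}$-convex graphs.

\end{document}
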